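\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Intertwining and sub-commutation for Markov chains\\ without monotonicity}
\author{Claude}
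\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chafa\"i and Joulin intertwined the semigroup of a birth--death process with a Feynman--Kac semigroup through a weighted gradient, and proved an entropic sub-commutation for monotone rates. We extend both relations to Markov chains on locally finite graphs, with no lower bound on the potential and no monotonicity. The entropic relation acquires a signed correction, logarithmic in the rates, whose coefficients are optimal for every birth--death process. Its average is nonpositive when the stationary law is log-concave. For such processes, Wasserstein curvature $\sigma>0$ therefore implies every $\vphi$-entropy inequality with constant $\sigma$. Applications include a Stein kernel inequality for all log-concave laws on $\dZ$, a dimension-free bound for loss networks, and intertwinings of higher order whose rates are the successive eigenvalues.
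\end{abstract}

\section{Introduction}

For a diffusion, a curvature bound can be read as a commutation between the gradient and the semigroup, and the chain rule turns it into decay of entropy \cite{BE}. For a Markov chain the second step can fail. We measure this failure at the level of the commutation relation itself.

Consider first an irreducible nonexplosive birth--death process on $\dN$, with birth rates $\la$, death rates $\nu$, semigroup $(P_t)_{t\ge0}$ and generator
\[
\cL f(x)=\la_x\,\pd f(x)-\nu_x\,\pd f(x-1),\qquad \pd f(x):=f(x+1)-f(x),\qquad \nu_0=0 .
\]
For a positive weight $u$, put $\pd_u=u^{-1}\pd$. The main theorem of Chafa\"i and Joulin \cite[Theorem 2.1]{CJ} is the identity
\begin{equation}\label{cj1}
\pd_uP_tf=P_{u,t}^{V_u}\,\pd_uf ,
\end{equation}
where $P^{V_u}_{u,t}$ is the Feynman--Kac semigroup of a modified process with an explicit potential $V_u$. They assume that $V_u$ is bounded below, that $\pd_uf$ is bounded, and that $V_u$ and the modified rates are integrable along the modified process.

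The entropic form of \eqref{cj1} involves a $C^2$ function $\vphi$ on an open interval $I$ such that $\vphi''>0$ and $1/\vphi''$ is concave. We fix such a function throughout. The main examples are $r\log r$ and $r^p$, $1<p\le2$. Put
\[
B(a,b):=(b-a)\bigl(\vphi'(b)-\vphi'(a)\bigr),\qquad
C(a,b,c):=\vphi''(b)\bigl((b-a)(c-b)\bigr)^+ ,
\]
and write $Bf(x)=B(f(x),f(x+1))$ and $Cf(x)=C(f(x-1),f(x),f(x+1))$. If $\la$ is nonincreasing and $\nu$ is nondecreasing, then \cite[Theorem 2.7]{CJ} gives
\begin{equation}\label{cj2}
BP_tf\le P_{1,t}^{V_1}Bf,\qquad V_1=\pd(\nu-\la).
\end{equation}
When the Wasserstein curvature $\sigma_1:=\inf V_1$ is positive, it follows that the stationary law $\mu$ satisfies
\begin{equation}\label{phi}
\kappa\,\Ent^\vphi_\mu(f)\le\cE^\vphi(f),\qquad
\Ent^\vphi_\mu(f):=\mu(\vphi(f))-\vphi(\mu(f)),\quad \cE^\vphi(f):=\mu(\la\,Bf),
\end{equation}
with $\kappa=\sigma_1$. For $\vphi(r)=r\log r$ this is the modified log-Sobolev inequality of Caputo, Dai Pra and Posta \cite{CDP}, who also treat some nonmonotone rates by perturbation.

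Cloez and Delplancke \cite{CD} later extended \eqref{cj1} to second order gradients. On the entropic side, monotonicity is again assumed for birth--death processes in \cite{JY,WZ}. The general theorems of M\"unch \cite{M1} and of Caputo, M\"unch and Salez \cite{CMS} require nonnegative sectional curvature, which for the usual distance on $\dN$ is the same assumption. It cannot simply be deleted, since M\"unch disproved the Peres--Tetali conjecture with a birth--death chain on three points \cite{M1}.

We show that for arbitrary rates the substitute for \eqref{cj2} is
\begin{equation}\label{new}
BP_tf\le P_{1,t}^{V_1}Bf+\int_0^tP^{V_1}_{1,t-s}\,RP_sf\,\rd s,
\qquad Rf(x):=\hat\la_x\,Cf(x+1)+\hat\nu_x\,Cf(x),
\end{equation}
where
\begin{equation}\label{hat}
\hat\la_x:=\la_{x+1}\log\frac{\la_{x+1}}{\la_x},\qquad
\hat\nu_x:=\nu_x\log\frac{\nu_x}{\nu_{x+1}},\qquad \hat\nu_0:=0 .
\end{equation}
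For monotone rates $R\le0$, so \eqref{new} sharpens \eqref{cj2}. In general the two terms of $R$ may have opposite signs. After integration against $\la\mu$, the total coefficient of $Cf(x)$ is
\[
\mu(x)\la_x\nu_x\log\frac{\mu(x-1)\mu(x+1)}{\mu(x)^2}.
\]
Thus \eqref{phi} holds with $\kappa=\sigma_1$ \emph{as soon as $\mu$ is log-concave}. Two processes covered in this way are linear growth with immigration, $\la_x=p(x+s)$ and $\nu_x=x$, and the Moran model, $\la_x=(N-x)(x+a)$ and $\nu_x=x(N-x+b)$, for $0<p<1$ and $s,a,b\ge1$.

In Section \ref{s2} we prove \eqref{cj1} and \eqref{new} for chains on locally finite graphs, reversible or not. This gives the higher dimensional extension asked for in \cite[Remark 2.6]{CJ}. On $\dN$, it shows that \eqref{cj1} holds whenever its two sides are defined. Section \ref{s3} contains applications to entropy decay (Section \ref{s31}), log-concave laws (Section \ref{s32}), loss networks (Section \ref{s33}) and a question of Cloez and Delplancke (Section \ref{s34}).

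\section{Intertwining and sub-commutation on graphs}\label{s2}

Let $(P_t)_{t\ge0}$ be the semigroup of a nonexplosive chain on a countable set $S$, with generator
\[
\cL f(x)=\sum_{y\ne x}q(x,y)\bigl(f(y)-f(x)\bigr).
\]
Let $E$ be the set of ordered pairs $(x,y)$, $x\ne y$, with $q(x,y)+q(y,x)>0$. We assume that this graph is connected and locally finite. Functions on $E$ are extended by $0$ to the diagonal, and $\pd f(x,y):=f(y)-f(x)$.

On a graph with cycles it is useful to let the two ends of an edge jump together. A \emph{pairing} is a family of rates $k_{xy}(x',y')\ge0$, where $(x,y)\in E$ and $x',y'$ are equal or adjacent, such that $k_{xy}(x',y')=k_{yx}(y',x')$ and
\[
r_{xy}(z):=q(y,z)-\sum_{x'}k_{xy}(x',z)\ge0\qquad(z\ne y).
\]
We set $r_{xy}(y)=0$. Pairings are partial versions of the coupling rates used in \cite{Co,Pe}. The choice $k=0$ is always allowed. Let
\[
\alpha_{xy}:=r_{yx}(y),\qquad \beta_{xy}:=\sum_{z\ne x}r_{xy}(z)
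\]
be the unpaired rates at which $x$ jumps onto $y$, and at which $y$ jumps to a point other than $x$. Define
\begin{align*}
\cA g(x,y):={}&\sum_{x',y'}k_{xy}(x',y')\bigl(g(x',y')-g(x,y)\bigr)-(\alpha_{xy}+\alpha_{yx})\,g(x,y)\\
&+\sum_{z\ne x}r_{xy}(z)\,g(y,z)+\sum_{z\ne y}r_{yx}(z)\,g(z,x).
\end{align*}
The definition of a pairing gives
\begin{equation}\label{split}
\begin{aligned}
\cL f(y)&=\sum_{x',y'} k_{xy}(x',y')\bigl(f(y')-f(y)\bigr)+\sum_zr_{xy}(z)\bigl(f(z)-f(y)\bigr),\\
\cL f(x)&=\sum_{x',y'} k_{xy}(x',y')\bigl(f(x')-f(x)\bigr)+\sum_zr_{yx}(z)\bigl(f(z)-f(x)\bigr),
\end{aligned}
\end{equation}
and subtracting these lines yields
\begin{equation}\label{gen}
\pd\cL=\cA\,\pd .
\end{equation}

Let $M$ be a matrix on $E$ with finitely supported rows and nonnegative off-diagonal entries, such as $\cA$. Write $M_n$ for its restrictions to finite sets $E_n\uparrow E$. The entries of $\re^{tM_n}$ increase to a limit $\re^{tM}$ with values in $[0,\infty]$, which does not depend on $(E_n)$. We use the convention $0\cdot\infty=0$ and put $Q_t:=\re^{t\cA}$.

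Given $u:E\to(0,\infty)$, let $\pd_u:=u^{-1}\pd$ and $V_u:=-\cA u/u$. The \emph{$u$-modification} $(X_{u,t})_{t\geq0}$ is the minimal chain on $E$ that jumps from $e$ to $e'\ne e$ at rate $\cA(e,e')u(e')/u(e)$. Its lifetime $\zeta$ may be finite. Put
\[
Z_t:=\one_{\{t<\zeta\}}\exp\Bigl(-\int_0^tV_u(X_{u,s})\,\rd s\Bigr),\qquad
P^{V_u}_{u,t}g(e):=\dE_e\bigl[Z_t\,g(X_{u,t})\bigr].
\]
The Feynman--Kac formula on $E_n$ and monotone convergence give
\begin{equation}\label{fk}
P^{V_u}_{u,t}g=u^{-1}Q_t(ug),\qquad g\ge0 .
\end{equation}
For a birth--death process we always take $k=0$ and identify $(x,x+1)$ with $x$. Then
\[
\cA g(x)=\la_{x+1}g(x+1)+\nu_xg(x-1)-(\la_x+\nu_{x+1})g(x),
\]
and the $u$-modification and its potential are those of \cite{CJ}.

A nonzero pairing on an infinite graph calls for some control at infinity. We use the following condition.
\begin{itemize}
\item[$H(M)$:] either $k=0$, or $Mv\le cv$ for some $c\ge0$ and some $v:E\to(0,\infty)$ with finite sublevel sets.
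\end{itemize}
It holds whenever $S$ is finite. For the matrices considered here it also holds when $\sum_{e'}|M(e,e')|$ is bounded, with $v(x,y)$ equal to one plus the distance from $x$ to a fixed vertex.

\begin{lemma}[Comparison]\label{comp}
Suppose that $Mv\le cv$ as above, and take $E_n=\{v\le n\}$. Let $g_t(e)$ be $C^1$ in $t$, with $|g_t(e)|\le G$ for all $t$ and $e$. If $\dot g_t\le Mg_t+h_t$, where $h_t(e)$ is continuous in $t$, then on $E_n$
\[
g_t\le \re^{tM_n}g_0+\int_0^t\re^{(t-s)M_n}h_s\,\rd s+\frac Gn\,\re^{ct}v .
\]
\end{lemma}

\begin{proof}
The function $w_t=g_t-(G/n)\re^{ct}v$ is nonpositive outside $E_n$. Hence $\dot w_t\le Mw_t+h_t\le M_nw_t+h_t$ on $E_n$. Integrate this finite system, using $\re^{tM_n}\ge0$ and $w_0\le g_0$.
\end{proof}

\begin{theo}[Intertwining]\label{th1}
Assume $H(\cA)$ and let $u$ be any weight. Let $e\in E$, $t\ge0$ and $f:S\to\dR$ be such that $P_t|f|$ is finite at both ends of $e$ and $P^{V_u}_{u,t}|\pd_uf|(e)<\infty$. Then
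\begin{equation}\label{int}
\pd_uP_tf(e)=P^{V_u}_{u,t}\,\pd_uf(e).
\end{equation}
Moreover, for every convex $\psi:\dR\to\dR$,
\begin{equation}\label{jensen}
\psi\bigl(\pd_uP_tf(e)\bigr)\le\dE_e\bigl[\psi\bigl(Z_t\,\pd_uf(X_{u,t})\bigr)\bigr].
\end{equation}
\end{theo}

\begin{proof}
By \eqref{fk} we may take $u=1$. Since $Q_t|\pd f|(e)<\infty$, we have $\re^{t\cA_n}\pd f(e)\to Q_t\pd f(e)$. Suppose first that $f$ is bounded.

If a function $v$ is available, the backward equation and \eqref{gen} allow us to apply Lemma \ref{comp} to $\pm\pd P_tf$ with $h=0$. This gives $\pd P_tf(e)=\re^{t\cA_n}\pd f(e)+O(1/n)$, hence \eqref{int}.

If $k=0$, take finite sets $S_n\uparrow S$ and $E_n=E\cap S_n^2$. Let $P^{(n)}_t$ be the semigroup on $S_n$ obtained by suppressing the jumps that leave $S_n$. The diagonal entry of $\cA$ at $(x,y)$ is $-q(x,y)-q(y,x)$, and it is not affected by this suppression. The edge operator of the restricted chain is therefore exactly $\cA_n$, and \eqref{gen} gives
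\begin{equation}\label{trunc}
\pd P^{(n)}_tf=\re^{t\cA_n}\pd f .
\end{equation}
The two chains can be made to agree until the original one leaves $S_n$. By nonexplosion, $P_t^{(n)}f\to P_tf$ pointwise, and \eqref{int} follows.

For general $f$, apply the bounded case to $f_j=(-j)\vee(f\wedge j)$. Since $|f_j|\le|f|$ and $|\pd f_j|\le|\pd f|$, dominated convergence applies on both sides. Finally, \eqref{jensen} is Jensen's inequality.
\end{proof}

\begin{remark}[Birth--death case]\label{rembd}
Theorem \ref{th1} contains \cite[Theorem 2.1]{CJ}. Indeed, suppose that $V_u\ge-c$ with $c\ge0$. Then $\rho(x)=\sum_{y<x}u_y$ satisfies $\cL\rho\le\la_0u_0+c\rho$, so $P_t\rho<\infty$, and both finiteness conditions hold when $\pd_uf$ is bounded. If $r\psi'(r)\ge c'\psi(r)$ with $c'>0$, then $\psi(\theta r)\le\theta^{c'}\psi(r)$ for $0\le\theta\le1$. When $V_u\ge0$, the sub-commutation of that theorem thus follows from \eqref{jensen}.

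Note also that \eqref{trunc}, applied to $\one_{(y,\infty)}$, gives $Q_t(x,y)\le1$. Hence \eqref{int} holds for every weight and every eventually constant $f$.
\end{remark}

\begin{remark}[Ollivier curvature as a potential]
One may allow $k_{xy}$ to charge nonadjacent pairs, reading $g(x',y')$ as the sum of $g$ along a shortest path. Identity \eqref{gen} persists, and so does Theorem \ref{th1} when a function $v$ exists. If all jumps are paired, then $V_1(x,y)=\sum k_{xy}(x',y')(1-d(x',y'))$. For reversible chains, the maximum of this expression over $k_{xy}$ is the Ollivier curvature of the edge \cite{MW}. This use of shortest paths comes from path coupling \cite{BD}. A related semigroup on edges appears in \cite{JM}.
\end{remark}

We turn to the entropic relation. The formula
\[
B(a,b)=\int_0^1(b-a)^2\,\vphi''\bigl(a+s(b-a)\bigr)\,\rd s
\]
and the concavity of $1/\vphi''$ show that $B$ is convex, as is known from \cite{Ch}. Denote its partial derivatives by $B_1$ and $B_2$. The next lemma is the main new ingredient. For $\alpha=\beta$, inequality \eqref{three} is the convexity inequality used in \cite{CJ}; a symmetrized logarithmic form of that case is the key lemma of \cite{DP}.

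\begin{lemma}[Three-point inequalities]\label{lem3}
For all $a,b,c\in I$ and $\alpha,\beta>0$,
\begin{gather}
\alpha(b-a)B_1(a,b)+\beta(c-b)B_2(a,b)\le\beta B(b,c)-\alpha B(a,b)+\beta\log\frac\beta\alpha\;C(a,b,c),\label{three}\\
2\,C(a,b,c)\le B(a,b)+B(b,c).\label{CB}
\end{gather}
\end{lemma}

\begin{proof}
Put $\xi=b-a$ and $\eta=c-b$. The left side of \eqref{three} equals $\beta B(b,c)-\alpha B(a,b)+\Delta$, where
\begin{equation}\label{Delta}
\Delta=\beta\eta\Bigl(\int_a^b\vphi''-\int_b^c\vphi''+\xi\vphi''(b)\Bigr)-\alpha\xi^2\vphi''(a).
\end{equation}
If $\xi\eta\le0$, then $C=0$ and every term of $\Delta$ is nonpositive, so both claims hold. Otherwise, after a reflection of $I$ and a rescaling of $\vphi$, we may assume that $\xi,\eta>0$ and $\vphi''(b)=1$.

Let $r\mapsto1+\theta(r-b)$ be the affine function that agrees with $1/\vphi''$ at $a$ and $b$. By concavity it lies below $1/\vphi''$ on $[a,b]$ and above it on $[b,c]$, and it is positive on $[a,c]$. Put $\xi^*=\xi\vphi''(a)=\xi/(1-\theta\xi)$. The substitution $z=s/(1-\theta s)$ gives
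\[
\int_a^b\vphi''\le\int_0^\xi\frac{\rd s}{1-\theta s}=\int_0^{\xi^*}\frac{\rd z}{1+\theta z},
\qquad\text{while}\qquad
\int_b^c\vphi''\ge\int_0^\eta\frac{\rd z}{1+\theta z}.
\]
The function $z/(1+\theta z)$ increases on $[0,\xi^*\vee\eta]$ and equals $\xi$ at $\xi^*$. Whatever the order of $\eta$ and $\xi^*$, we therefore have
\[
\int_a^b\vphi''-\int_b^c\vphi''\le\int_\eta^{\xi^*}\frac{z}{1+\theta z}\,\frac{\rd z}z\le\xi\log\frac{\xi^*}\eta .
\]
Using $1+\log z\le z$ at $z=\alpha\xi^*/(\beta\eta)$, we obtain
\[
\Delta\le\beta\xi\eta\Bigl(1+\log\frac{\xi^*}\eta\Bigr)-\alpha\xi\xi^*\le\beta\xi\eta\log\frac\beta\alpha,
\]
which is \eqref{three}.

For \eqref{CB}, let $1+\theta(r-b)$ now be a supporting line of $1/\vphi''$ at $b$. It lies above $1/\vphi''$, so it suffices to prove
\[
\xi\int_0^\xi\frac{\rd z}{1-\theta z}+\eta\int_0^\eta\frac{\rd z}{1+\theta z}\ge2\xi\eta .
\]
This is clear if $\theta=0$. Otherwise, exchanging $\xi$ and $\eta$ if necessary and rescaling, we may take $\theta=1$. Write $\xi=1-\re^{-x}$ and $\eta=\re^y-1$ with $x,y>0$. The claim becomes $x/\eta+y/\xi\ge2$, which is obvious for $y\ge2$. For $y<2$, the expansion
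\[
\frac1{\re^z-1}=\frac1z-\frac12+\sum_{n\ge1}\frac{2z}{z^2+4\pi^2n^2}
\]
gives $1/\xi\ge1/x+1/2$ and $1/\eta\ge1/y-1/2+y/16$, because the series at $z=y$ is at least $y/(12(1+\pi^{-2}))$. Hence
\[
\frac x\eta+\frac y\xi-2\ge\frac{(x-y)^2}{xy}-\frac{x-y}2+\frac{xy}{16}=\frac{(x-y-xy/4)^2}{xy}\ge0 .\qedhere
\]
\end{proof}

From now on we assume that $\alpha_{xy}>0$ whenever $\beta_{xy}>0$. For $k=0$ this is automatic if every edge can be crossed in both directions. Put $\ell_{xy}:=\log(\beta_{xy}/\alpha_{xy})$ if $\beta_{xy}>0$, and $\ell_{xy}:=0$ otherwise. With $Bf(x,y)=B(f(x),f(y))$ and $Cf(x,y,z)=C(f(x),f(y),f(z))$, define
\begin{align*}
Rf(x,y)&:=\ell_{xy}\sum_{z\ne x}r_{xy}(z)\,Cf(x,y,z)+\ell_{yx}\sum_{z\ne y}r_{yx}(z)\,Cf(y,x,z),\\
\cD g(x,y)&:=\frac{\ell_{xy}^+}2\sum_{z\ne x}r_{xy}(z)\bigl(g(x,y)+g(y,z)\bigr)+\frac{\ell_{yx}^+}2\sum_{z\ne y}r_{yx}(z)\bigl(g(x,y)+g(z,x)\bigr),
\end{align*}
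and $K_t:=\re^{t(\cA+\cD)}$. On $\dN$, $R$ is the term in \eqref{new}, and $K_t$ is the Feynman--Kac semigroup with birth rate $\la_{x+1}+\hat\la_x^+/2$, death rate $\nu_x+\hat\nu_x^+/2$ and potential $V_1-\hat\la^+-\hat\nu^+$.

\begin{theo}[Entropic sub-commutation]\label{th2}
Assume $H(\cA+\cD)$. Let $e\in E$, $t\geq0$, and let $f:S\to I$ be such that $P_t|f|$ is finite at both ends of $e$. Then
\begin{equation}\label{sub1}
BP_tf(e)\le K_tBf(e).
\end{equation}
If moreover $f$ takes its values in a compact subset of $I$ and $K_tBf(e)<\infty$, then
\begin{equation}\label{sub2}
BP_tf(e)\le Q_tBf(e)+\int_0^tQ_{t-s}\,RP_sf(e)\,\rd s\le K_tBf(e).
\end{equation}
\end{theo}

\begin{proof}
We first show that for every $F:S\to I$ and $(x,y)\in E$, with $a=F(x)$ and $b=F(y)$,
\begin{equation}\label{inf}
B_1(a,b)\,\cL F(x)+B_2(a,b)\,\cL F(y)\le\cA BF(x,y)+RF(x,y).
\end{equation}
Insert \eqref{split} in the left side. By convexity of $B$, the paired jumps contribute at most
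\[
\sum_{x',y'} k_{xy}(x',y')\bigl(BF(x',y')-BF(x,y)\bigr).
\]
Among the unpaired jumps, group the jump of $x$ onto $y$ with the jumps of $y$ to the points $z\ne x$. They contribute
\[
T=\alpha_{xy}(b-a)B_1(a,b)+\sum_{z\ne x}r_{xy}(z)\bigl(F(z)-b\bigr)B_2(a,b).
\]
If $\beta_{xy}>0$, apply \eqref{three} with $\alpha_{xy}$, $\beta_{xy}$ and $c=F(z)$, and average with the weights $r_{xy}(z)/\beta_{xy}$. This gives
\[
T\le-\alpha_{xy}BF(x,y)+\sum_{z\ne x}r_{xy}(z)\bigl(BF(y,z)+\ell_{xy}\,CF(x,y,z)\bigr).
\]
The same bound holds if $\beta_{xy}=0$, since $(b-a)B_1(a,b)\le-B(a,b)$. The remaining jumps form the same group for the edge $(y,x)$. Adding the three bounds proves \eqref{inf}. In addition, \eqref{CB} gives
\begin{equation}\label{RD}
RF\le\cD BF .
\end{equation}

Let now $f$ take its values in a compact subinterval of $I$. We claim that \eqref{sub1} holds at every edge and every time, and that
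\begin{equation}\label{approx}
BP_tf(e)\le \re^{t\cA_n}Bf(e)+\int_0^t\re^{(t-s)\cA_n}h^n_s(e)\,\rd s+o(1)\qquad(n\to\infty),
\end{equation}
for some functions $h_s^n\le\cD K_sBf$ that converge pointwise to $RP_sf$.

Suppose that a function $v$ is available. Since $\cD\ge0$, it also serves for $\cA$. By \eqref{inf} and \eqref{RD}, the bounded function $g_t=BP_tf$ satisfies
\[
\dot g_t\le\cA g_t+RP_tf\le(\cA+\cD)g_t .
\]
Lemma \ref{comp} with $M=\cA+\cD$ gives \eqref{sub1}. With $M=\cA$ it gives \eqref{approx} for $h^n_s=RP_sf$.

Suppose that $k=0$, and consider the restricted chains from the proof of Theorem \ref{th1}. On $E_n$, restriction leaves $\alpha$ unchanged and can only decrease $\beta$. Hence their matrices $\cD^{(n)}$ are entrywise at most $\cD_n$, and at a fixed edge their corrections $R^{(n)}$ coincide with $R$ for large $n$. The function $g^n_t=BP^{(n)}_tf$ satisfies the finite system
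\[
\dot g^n_t\le\cA_ng^n_t+h^n_t\le(\cA_n+\cD_n)g^n_t,\qquad h^n_t:=R^{(n)}P^{(n)}_tf .
\]
Thus $g^n_t\le K_tBf$ and $h^n_t\le\cD K_tBf$. Since $P^{(n)}_sf\to P_sf$ pointwise, the claim follows in this case too.

Duhamel's formula on $E_n$ and monotone convergence give
\[
K_tBf=Q_tBf+\int_0^tQ_{t-s}\,\cD K_sBf\,\rd s .
\]
If $K_tBf(e)<\infty$, the function $(s,e')\mapsto Q_{t-s}(e,e')\,\cD K_sBf(e')$ is therefore integrable. It bounds $\re^{(t-s)\cA_n}(e,e')h^n_s(e')$ from above. The reverse Fatou lemma in \eqref{approx} yields the first inequality of \eqref{sub2}, and $RP_sf\le\cD K_sBf$ yields the second.

Finally, for general $f$, let $f_j$ be its projection on compact intervals $I_j\uparrow I$. Then $Bf_j\le Bf$, and $P_tf_j\to P_tf\in I$ at both ends of $e$. This proves \eqref{sub1}.
\end{proof}

For monotone rates on $\dN$ we have $\cD=0$, and \eqref{sub1} reduces to \eqref{cj2}. The correction cannot be made smaller, whatever the rates.

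\begin{prop}[Optimality]\label{opt}
Consider a birth--death process on $\dN$, and let $\vphi(r)=r\log r$. For each $x$, inequality \eqref{inf} becomes false if $\hat\la_x$ is replaced by a smaller number. The same holds for $\hat\nu_x$ when $x\ge1$. Moreover, \eqref{cj2} holds for all $t\ge0$ and all positive eventually constant $f$ if and only if $\la$ is nonincreasing and $\nu$ is nondecreasing.
\end{prop}

\begin{proof}
Put $\theta=\la_x/\la_{x+1}$. Let $F=1$ on $\{0,\dots,x\}$, $F(x+1)=N$, and $F=\theta N^2$ beyond $x+1$. The term $\hat\nu_xCF(x)$ vanishes, and $CF(x+1)\sim\theta N^2$ as $N\to\infty$. By \eqref{Delta}, the left side of \eqref{inf} minus $\cA BF(x)$ equals
\[
\la_{x+1}(\theta N^2-N)\Bigl(\log\frac1\theta+1-\frac1N\Bigr)-\la_x(N-1)^2-\nu_{x+1}\frac{(N-1)^2}N
=\bigl(\hat\la_x+o(1)\bigr)\theta N^2 .
\]
This proves the first claim, and the mirror image of $F$ proves the second. By Remark \ref{rembd}, $Q_t(x,y)=\pd P_t\one_{(y,\infty)}(x)$, which has derivative $\cA(x,y)$ at $t=0$. Since $BF$ has finite support, \eqref{cj2} can be differentiated at $t=0$, and it forces $\hat\la_x\le0$ and $\hat\nu_x\le0$. The converse follows from Theorem \ref{th2}.
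\end{proof}

\section{Applications}\label{s3}

The first three applications use the signed correction $R$, in its infinitesimal form \eqref{inf}. The last one uses the freedom of weight in Theorem \ref{th1}.

\subsection{Entropy decay for reversible chains}\label{s31}

Let $S$ be finite and let the chain be reversible with respect to a positive probability measure $\mu$. Put $m(x,y)=\mu(x)q(x,y)$ and $\cE^\vphi(f)=\frac12\sum_Em\,Bf$, which agrees with \eqref{phi} for birth--death processes. Call a pairing \emph{balanced} if
\[
m(e)k_e(e')=m(e')k_{e'}(e)\qquad\text{and}\qquad m(x,y)r_{xy}(z)=m(z,y)r_{zy}(x)
\]
for all $e,e'\in E$ and all paths $(x,y,z)$ with $z\ne x$. The zero pairing is balanced. This notion plays the role of admissibility in \cite{CDP,DP}.

\begin{corol}[Entropy decay]\label{c1}
For a balanced pairing, put
\[
\delta_{xy}:=\sum_{z\ne x}r_{xy}(z)\,(\ell_{xy}+\ell_{zy})^+,\qquad
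\kappa:=\min_{(x,y)\in E}\Bigl(V_1(x,y)-\frac{\delta_{xy}+\delta_{yx}}2\Bigr).
\]
Then $\cE^\vphi(P_tf)\le \re^{-\kappa t}\cE^\vphi(f)$ for all $f:S\to I$ and $t\ge0$. If $\kappa>0$, then \eqref{phi} holds.
\end{corol}

\begin{proof}
Let $F=P_tf$. By \eqref{inf},
\[
2\frac{\rd}{\rd t}\cE^\vphi(F)\le\sum_Em\,\cA BF+\sum_Em\,RF .
\]
The balance conditions make $\cA$ symmetric in $L^2(m)$, so the first sum equals $-\sum_EmV_1BF$. Both $w(x,y,z)=m(x,y)r_{xy}(z)$ and $CF(x,y,z)$ are invariant under reversal of the path. Summing over paths with $z\ne x$ and using \eqref{CB}, we get
\begin{align*}
\sum_Em\,RF&=2\sum w\,\ell_{xy}\,CF=\sum w\,(\ell_{xy}+\ell_{zy})\,CF\\
&\le\sum w\,(\ell_{xy}+\ell_{zy})^+\,\frac{BF(x,y)+BF(y,z)}2
=\sum_Em\,\frac{\delta_{xy}+\delta_{yx}}2\,BF .
\end{align*}
Hence $\frac{\rd}{\rd t}\cE^\vphi(F)\le-\kappa\,\cE^\vphi(F)$. To conclude, use $\Ent_\mu^\vphi(f)=\int_0^\infty\cE^\vphi(P_tf)\,\rd t$.
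\end{proof}

\subsection{Birth--death processes and log-concave laws}\label{s32}

Let $J$ be an interval of $\dZ$ with at least two points, and let $\mu$ be a positive probability measure on $J$. Consider irreducible birth--death rates on $J$ with $\la_x\mu(x)=\nu_{x+1}\mu(x+1)$. Put
\[
h_x:=\log^+\frac{\mu(x-1)\mu(x+1)}{\mu(x)^2},
\]
with $h=0$ at the endpoints of $J$. Thus $\mu$ is log-concave exactly when $h=0$. Inequality \eqref{phi} is understood for all $f:J\to I$ such that $f$ and $\vphi(f)$ are integrable.

\begin{corol}[Curvature and log-concavity]\label{c2}
Inequality \eqref{phi} holds with
\[
\kappa=\inf_{x,\,x+1\in J}\Bigl(\pd(\nu-\la)(x)-\frac{\nu_xh_x+\la_{x+1}h_{x+1}}2\Bigr)
\]
whenever this number is positive. In particular, if $\mu$ is log-concave and $\sigma_1>0$, it holds with $\kappa=\sigma_1$.
\end{corol}

\begin{proof}
For finite $J$, apply Corollary \ref{c1} with $k=0$. Along the path $(x-1,x,x+1)$,
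\[
\ell_{x-1,x}+\ell_{x+1,x}=\log\frac{\la_x\nu_x}{\la_{x-1}\nu_{x+1}}=\log\frac{\mu(x-1)\mu(x+1)}{\mu(x)^2},
\]
which gives the stated constant. For infinite $J$, restrict the process to finite intervals $J_n\uparrow J$. This conditions $\mu$ on $J_n$ and sets the outward boundary rates to zero, which can only increase $\kappa$. As $n\to\infty$, the two sides of \eqref{phi} converge by dominated and monotone convergence.
\end{proof}

\begin{remark}[Earlier bounds]
Monotone rates make $\la_x/\nu_{x+1}$ nonincreasing, so $\mu$ is then log-concave. Corollary \ref{c2} thus contains the inequalities of \cite[Theorem 3.1]{CDP} and \cite[Corollary 3.7]{CJ}. Log-concavity was used by Hua and M\"unch \cite{HM} to pass from Wasserstein curvature to Bakry--\'Emery curvature. As noted in \cite{M2}, their result and \cite{SY} give a log-Sobolev inequality for finite chains, with the loss of a factor logarithmic in the smallest transition probability. Corollary \ref{c2} shows that the modified inequality holds with no loss.
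\end{remark}

Every $\mu$ with finite mean $\bar x$ is reversible for rates of constant curvature. They are built from its Stein kernel
\[
\tau(x):=\frac1{\mu(x)}\sum_{y>x}(y-\bar x)\mu(y).
\]

\begin{corol}[Stein kernel inequality]\label{c3}
If $\mu$ is log-concave, then
\[
\Ent^\vphi_\mu(f)\le\int\tau\,\pd f\,\pd\vphi'(f)\,\rd\mu .
\]
Consequently, any birth--death rates reversible for $\mu$ satisfy \eqref{phi} with $\kappa=\inf_{x,\,x+1\in J}\la_x/\tau(x)$.
\end{corol}

\begin{proof}
A log-concave law has a finite mean. The rates $\la_x=\tau(x)$ and $\nu_x=\tau(x)+x-\bar x$ are irreducible on $J$, are reversible for $\mu$, and satisfy $\pd(\nu-\la)=1$. Apply Corollary \ref{c2}. The second claim follows by comparing the weights $\tau$ and $\la$.
\end{proof}

This is a discrete counterpart, in dimension one, of the log-Sobolev inequality given by Kolesnikov's curvature bound for the Hessian metric of a log-concave measure \cite{Ko,Fa}.

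\begin{remark}[Linear growth with immigration]
Let $\la_x=p(x+s)$ and $\nu_x=x$, with $0<p<1$ and $s>0$. Then $\sigma_1=1-p$, and the stationary law is negative binomial:
\[
\mu_p(x)=(1-p)^sp^x\,\frac{s(s+1)\cdots(s+x-1)}{x!}.
\]
For $s\ge1$ it is log-concave, and \emph{the optimal modified log-Sobolev constant is exactly $1-p$}. The lower bound is Corollary \ref{c2}. For the upper bound, take $\vphi(r)=r\log r$ and $f=\mu_\theta/\mu_p$, and put $n=s\theta/(1-\theta)$. Then
\[
\cE^\vphi(f)=(\theta-p)(n+s)\log\frac\theta p,\qquad
\Ent^\vphi_{\mu_p}(f)=n\log\frac\theta p+s\log\frac{1-\theta}{1-p},
\]
and the ratio tends to $1-p$ as $\theta\uparrow1$. The constants in Corollaries \ref{c2} and \ref{c3} are therefore sharp for these nonmonotone rates. For $s=1$ the value $1-p$ also follows from the theorem of Carlen and Maas on the bosonic Ornstein--Uhlenbeck semigroup \cite{CM}.

Some restriction on $s$ is needed. Take $f(x)=(1-\theta)\theta^x/\mu_p(x)$ and let $s\to0$. Then $\Ent^\vphi_{\mu_p}(f)=\theta\log(1/s)+O(1)$. Only the edge $(0,1)$ gives an unbounded contribution to the energy, and $\cE^\vphi(f)=\theta(1-\theta)\log(1/s)+O(1)$. Since $\theta<1$ is arbitrary, the optimal constant tends to $0$, while $\sigma_1$ stays equal to $1-p$.
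\end{remark}

\begin{remark}[Moran model]
On $\{0,\dots,N\}$, let $\la_x=(N-x)(x+a)$ and $\nu_x=x(N-x+b)$ with $a,b\ge1$. The ratio $\la_x/\nu_{x+1}$ is nonincreasing and $\pd(\nu-\la)=a+b$. Hence \eqref{phi} holds with $\kappa=a+b$ for every $N$. This is optimal within a factor $2$, as one sees by linearizing \eqref{phi} along the affine eigenfunction.
\end{remark}

\subsection{Loss networks with increasing arrival rates}\label{s33}

Let $S\subset\dN^d$ be finite and stable under decreasing any coordinate, and let $\ee_1,\dots,\ee_d$ be the unit vectors. The chain jumps from $x$ to $x-\ee_i$ at rate $x_i$, and to $x+\ee_i$ at rate
\[
\la_i(x)=(a_i+p_ix_i)\,\one_{\{x+\ee_i\in S\}},\qquad a_i>0,\quad 0\le p_i\le a_i .
\]
It is reversible for a product measure restricted to $S$ and normalized. The case $p_i=0$ belongs to the hardcore models of \cite{DP}. Measure the interaction by
\[
\varepsilon:=\max_{i,\ x:\,x+\ee_i\in S}\ \sum_{j\ne i}\bigl(\la_j(x)-\la_j(x+\ee_i)\bigr).
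\]

\begin{corol}[Dimension-free bound]
If $\kappa:=\min_i\bigl(1-p_i-\frac\varepsilon2(3+a_i+p_i)\bigr)$ is positive, then \eqref{phi} holds with this constant.
\end{corol}

\begin{proof}
Note that $\varepsilon<1$. On the edge $(x,y)$ with $y=x+\ee_i$, pair the births in each direction $j\ne i$ at rate $\la_j(y)$, and the deaths in that direction at rate $x_j$. For $e=(x,y)$ and $e'=(x+\ee_j,y+\ee_j)$, both $m(e)k_e(e')$ and $m(e')k_{e'}(e)$ equal $\mu(y+\ee_j)(x_i+1)(x_j+1)$.

Unpaired rates remain on two kinds of paths. On straight paths they are the full rates. On a bent path $(x+\ee_i,x,x+\ee_j)$, the product $mr$ equals $\mu(x)\la_i(x)\la_j(x)\one_{\{x+\ee_i+\ee_j\notin S\}}$. In both cases $mr$ is invariant under reversal, so the pairing is balanced. Moreover,
\[
\alpha_{xy}=\la_i(x),\qquad\beta_{xy}=\la_i(y),\qquad\alpha_{yx}=x_i+1,\qquad\beta_{yx}\le x_i+\varepsilon .
\]
Thus $V_1(x,y)\ge1-p_i-\varepsilon$. Also $\ell_{yx}\le0$, so bent paths contribute nothing to $\delta$. On a straight path in direction $i$ whose middle point has $i$th coordinate $n\ge1$, the sum of the two logarithms is at most
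\[
\log\frac{a_i+p_in}{a_i+p_i(n-1)}+\log\frac{n+\varepsilon}{n+1}\le\log\frac{n+\varepsilon}n\le\frac\varepsilon n .
\]
Hence $\delta_{xy}\le(a_i+p_i)\varepsilon$ and $\delta_{yx}\le\varepsilon$, and Corollary \ref{c1} applies.
\end{proof}

\subsection{Intertwinings of higher order}\label{s34}

Cloez and Delplancke ask in \cite[Section 2]{CD} whether the weights in their second order relation can always be chosen so that the rate is the second positive eigenvalue. The answer is yes, and the same holds at every order. The argument is the Darboux--Crum iteration \cite{Cr}, carried out for diffusions by Bonnefont and Joulin \cite{BJ}; the first order rate is due to Chen \cite{Chen}. Theorem \ref{th1} lets us iterate without checking any integrability of the successive rates.

\begin{corol}[Higher order gradients]
Consider an irreducible nonexplosive birth--death process on $\dN$ with stationary law $\mu$. Suppose that the spectrum of $-\cL$ in $L^2(\mu)$ begins with isolated eigenvalues $0=\gamma_0<\dots<\gamma_{n-1}$, and let $\gamma_n$ be the bottom of the rest of the spectrum. There are weights $u_1,\dots,u_n$ for which the successive modifications have constant potentials $\gamma_j-\gamma_{j-1}$. If $\widetilde P_t$ is the minimal semigroup of the last modification, then for finitely supported $f$,
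\[
\pd_{u_n}\cdots\pd_{u_1}P_tf=\re^{-\gamma_nt}\,\widetilde P_t\,\pd_{u_n}\cdots\pd_{u_1}f .
\]
\end{corol}

\begin{proof}
The map $U=\pd(-\cL)^{-1/2}$ is an isometry from the centered functions of $L^2(\mu)$ into $L^2(\la\mu)$. Its range contains every $\one_{\{y\}}=-\pd\one_{[0,y]}$, so it is unitary. By Remark \ref{rembd}, $UP_tU^{-1}=Q_t$. In particular, $Q_t$ has norm $\re^{-\gamma_1t}$.

Let $\cA_N$ be the restriction of $\cA$ to $\{0,\dots,N\}$. Since $0\le \re^{t\cA_N}\le Q_t$, the lowest eigenvalue of $-\cA_N$ is at least $\gamma_1$. It decreases strictly with $N$ by the Perron--Frobenius theorem, so it exceeds $\gamma_1$. The solution of the recurrence $\cA u=-\gamma_1u$ with $u(0)=1$ is therefore positive, because
\[
u(N+1)=\frac{\det(-\cA_N-\gamma_1)}{\la_1\cdots\la_{N+1}} .
\]
For this weight $V_u=\gamma_1$, and Theorem \ref{th1} settles the case $n=1$.

If $n\ge2$, then $\gamma_1$ has an eigenfunction. Its gradient solves the same recurrence, so it is a nonzero multiple of $u$. Hence $u\in L^2(\la\mu)$ and $Q_tu=\re^{-\gamma_1t}u$. By \eqref{fk}, the semigroup of the $u$-modification is $g\mapsto \re^{\gamma_1t}u^{-1}Q_t(ug)$. It preserves constants, so this process is nonexplosive. Its reversible measure $u^2\la\mu$ is finite, and its spectrum is obtained from that of $-\cL$ by deleting $0$ and subtracting $\gamma_1$. It thus satisfies the hypotheses with $n-1$ in place of $n$, and induction completes the proof.
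\end{proof}

\end{document}
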